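\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\renewcommand\P{\mathbb{P}}
\newcommand\E{\mathbb{E}}
\newcommand\one{\mathbf{1}}
\newcommand\cA{\mathcal{A}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cP{\mathcal{P}}
\newcommand\cX{\mathcal{X}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\mix{\mathrm{mix}}
\newcommand\eps{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Resilient packing of loose Hamilton cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
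Let $\mu_k$ be the asymptotic minimum vertex degree density that forces a loose Hamilton cycle in a $k$-uniform hypergraph. We show that for fixed $\gamma>0$ and $p\ge \log^{C}n/n^{k-1}$, with high probability every spanning subgraph $G$ of the random hypergraph $H^k_{n,p}$ with minimum degree at least $(\mu_k+\gamma)p\binom{n-1}{k-1}$ has a loose Hamilton cycle. The range of $p$ is optimal up to the power of the logarithm, while earlier results required degrees polynomial in $n$. We also determine asymptotically the largest number of edge-disjoint loose Hamilton cycles in every such $G$. If $G$ is almost regular, they cover almost all of its edges.

Both results hold deterministically inside every hypergraph that satisfies a weak mixing condition. In place of absorbers in the sparse hypergraph, the proof uses a Markov chain on partial path systems which forgets its starting point.
\end{abstract}
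\maketitle

\section{Introduction}

Fix $k\ge3$. We write \emph{$k$-graph} for $k$-uniform hypergraph, and $H^k_{n,p}$ for the random $k$-graph on $[n]$ whose edges appear independently with probability $p$. A \emph{loose path} is a sequence of edges in which consecutive edges have exactly one common vertex and all other pairs are disjoint. It comes with two \emph{ends}, one lying only in the first edge and one lying only in the last. A single vertex counts as a trivial path and is its own end. \emph{Loose cycles} are defined in the same way from cyclic sequences. A \emph{loose Hamilton cycle} covers all $n$ vertices, which requires $(k-1)\mid n$.

The threshold for a loose Hamilton cycle in $H^k_{n,p}$ has order $\log n/n^{k-1}$ \cite{DFLS}, and the sharp threshold and the hitting time are now known as well \cite{FP,LL}. Improving on Frieze and Krivelevich \cite{FrK}, Ferber, Luh, Montealegre and Nguyen \cite{FLMN} proved that for $p\ge\log^{2k+2}n/n^{k-1}$, whp\footnote{With high probability, that is, with probability tending to $1$ as $n\to\infty$.} almost all edges of $H^k_{n,p}$ can be packed into loose Hamilton cycles. Their proof exposes the hypergraph while it builds the cycles, so it does not apply to a subgraph chosen by an adversary.

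Let $\delta(G)$ be the minimum vertex degree of $G$. Let $\mu_k$ be the least $\mu$ such that, for every $\gamma>0$ and all large $n$ divisible by $k-1$, every $n$-vertex $k$-graph with $\delta(G)\ge(\mu+\gamma)\binom{n-1}{k-1}$ has a loose Hamilton cycle. For example, $\mu_3=7/16$ \cite{BHS}. We consider the following problem.

\begin{problem}
Let $G$ be a spanning subgraph of $H^k_{n,p}$ with $\delta(G)\ge(\mu_k+\gamma)p\binom{n-1}{k-1}$. Must $G$ contain a loose Hamilton cycle? How many edge-disjoint ones does it contain?
\end{problem}

For graphs, the first question was settled by Lee and Sudakov \cite{LS}. For hypergraphs it is a case of a problem of Frieze \cite{Fr}. Petrova and Truji\'c \cite{PT} gave a positive answer for $k=3$ and $p\ge Cn^{-3/2}\log n$. Alvarado, Kohayakawa, Lang, Mota and Stagni \cite{AKLMS} did so for all $k$ and $p\ge n^{-(k-1)/2+o(1)}$, and pointed out that the truth might be $p\approx\log n/n^{k-1}$. These papers, like that of Ferber and Kwan \cite{FK} on perfect matchings, rely on small absorbers. When the degrees are polylogarithmic, $H^k_{n,p}$ is locally almost a tree and has no such gadgets. For the second question, packing results are known in dense hypergraphs under codegree conditions; see \cite{FKS}.

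We answer both questions within a polylogarithmic factor of the threshold. Every edge of a loose cycle has two \emph{junctions}, which it shares with the neighbouring edges. A \emph{junction weighting} of $G$ assigns a number $x(e,J)\ge0$ to every edge $e$ and pair $J\subset e$, subject to $\sum_Jx(e,J)\le1$ for every $e$. The \emph{load} of a vertex $v$ is
\[
\sum_{(e,J):\,v\in e\setminus J}x(e,J)+\frac12\sum_{(e,J):\,v\in J}x(e,J).
\]
Let $\tau(G)$ be the largest $t$ for which some junction weighting has all loads equal to $t$. Any $t$ edge-disjoint loose Hamilton cycles give such a weighting, so $G$ has at most $\tau(G)$ of them.

\begin{theorem}\label{main}
Let $k\ge3$ and $\gamma>0$. Assume that $(k-1)\mid n$ and $p\ge\log^{100k}n/n^{k-1}$. Then whp every spanning subgraph $G$ of $H^k_{n,p}$ with $\delta(G)\ge(\mu_k+\gamma)p\binom{n-1}{k-1}$ has the following properties.
\begin{enumerate}[\rm(i)]
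\item $G$ contains a loose Hamilton cycle.
\item $G$ contains $(1-o(1))\tau(G)$ edge-disjoint loose Hamilton cycles.
\item If all degrees of $G$ are equal up to a factor $1+o(1)$, then edge-disjoint loose Hamilton cycles cover all but $o(e(G))$ edges of $G$.
\end{enumerate}
\end{theorem}

\begin{remark}
The constant $\mu_k$ cannot be lowered, as one sees by intersecting $H^k_{n,p}$ with a non-Hamiltonian $k$-graph of nearly extremal minimum degree. The bound on $p$ is optimal up to the power of the logarithm, which we have not optimized. Apart from this power, the theorem of \cite{FLMN} is the case $G=H^k_{n,p}$ of {\rm(iii)}.
\end{remark}

Randomness is used only to verify a mixing condition. Let $e_H(A_1,\dots,A_k)$ count the tuples in $A_1\times\dots\times A_k$ that form an edge of $H$. We call an $n$-vertex $k$-graph $H$ \emph{$(p,\lambda,K)$-pseudorandom} if its maximum degree is at most $Kpn^{k-1}$ and, for all sets of vertices $A_1,\dots,A_k$,
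\begin{equation}\label{jumbled}
\bigl|e_H(A_1,\dots,A_k)-p|A_1|\cdots|A_k|\bigr|\le\lambda pn^{k-1}\sqrt{|A_1||A_2|}.
\end{equation}

\begin{theorem}\label{det}
Let $k\ge3$ and $\gamma,K>0$, and let $n$ be large and divisible by $k-1$. If $H$ is an $n$-vertex $(p,\log^{-20k}n,K)$-pseudorandom $k$-graph, then every spanning subgraph $G$ of $H$ with $\delta(G)\ge(\mu_k+\gamma)p\binom{n-1}{k-1}$ satisfies {\rm(i)--(iii)}.
\end{theorem}

Ferber and Kwan \cite{FK} asked about Dirac-type theorems relative to pseudorandom hypergraphs. For $G=H$, H\`an, Han and Morris \cite{HHM} found a loose Hamilton cycle under a different pseudorandomness condition, which forces $p\gg1/n$. Theorem \ref{det} allows polylogarithmic degrees.

The main work is to find one cycle. We split the vertices into a cyclic sequence of blocks and grow many paths through them, recording only the tips of the paths and the set of used vertices. We construct a Markov chain that follows the edges of $G$, keeps this record uniformly distributed, and forgets its initial value. It follows that almost every record in the first block can be joined to almost every record halfway around, and conversely. Two such joins form a Hamilton cycle.

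Several ingredients come from elsewhere. Our graph of states is a relative of the Kikuchi graphs of \cite{WEM,GKM}. We estimate operators on it by splitting them into commuting families of Pauli matrices, as is done for local Hamiltonians in \cite{BGKT}. We use the dense model argument of \cite{Go,RTTV}, and we exploit $\mu_k$ by sampling, without knowing its value, as in \cite{FK,AKLMS}. The packing follows the familiar plan, also used in \cite{FLMN}, of covering most vertices by paths and completing each cycle on a small set.

Our method needs a polylogarithmic number of blocks, and so it does not reach the threshold itself. We expect that the loss is unnecessary.

\begin{conjecture}
The conclusion of Theorem \ref{main} holds whenever $pn^{k-1}/\log n\to\infty$.
\end{conjecture}

\section{Proof of Theorems \ref{main} and \ref{det}}

\subsection{Outline}
Write $\mu=\mu_k$ and $D=pn^{k-1}$, and assume $\gamma<1$. Asymptotic statements refer to arbitrary sequences of hypergraphs with $n\to\infty$, so the error terms are uniform. Implicit constants, and the positive constant $c$, which may change from line to line, depend only on fixed parameters. An event holds \emph{wop} (with overwhelming probability) if its failure probability is smaller than every fixed power of $1/n$. We use Chernoff's bounds and McDiarmid's inequality \cite{McD}: a function of independent variables, which changes by at most $c_i$ when the $i$th variable is changed, deviates from its mean by $t$ or more with probability at most $2\exp(-2t^2/\sum c_i^2)$.

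Both theorems follow from the next proposition, which is proved in Section \ref{sec:link}.

\begin{proposition}\label{link}
Fix $k\ge3$ and $\gamma,K>0$. Let $H$ be an $n$-vertex $(p,\lambda,K)$-pseudorandom $k$-graph with $\lambda=O(\log^{-4k}n)$, and let $G$ be a spanning subgraph. Let $V_0\subset V(H)$ have size $(1-o(1))n$, and assume that every $v\in V(H)$ lies in at least $(\mu+\gamma)p\binom{n-1}{k-1}$ edges of $G[V_0\cup\{v\}]$.

Suppose that $V(H)\setminus V_0$ is the set of ends of a family $\cZ$ of disjoint loose paths, whose other vertices lie outside $V(H)$, and that $k-1$ divides $|V_0|+|\cZ|$. Then, for large $n$, edges of $G$ join the paths of $\cZ$ into a single loose cycle that covers $V(H)$.
\end{proposition}

The case $\cZ=\emptyset$ gives (i). For (ii) and (iii) we reserve a few edges, arrange the others into many systems of long paths, and close each system with Proposition \ref{link}.

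\subsection{Pseudorandomness}
Taking $A_1=A_2=\{v\}$ in \eqref{jumbled} shows that $\lambda\ge1/n$. Taking two distinct singletons then shows that
\begin{equation}\label{codeg}
\text{every pair of vertices lies in at most $2\lambda D$ edges of $H$.}
\end{equation}
In particular $D\ge1/(2\lambda)$ when $\lambda<1$. Part (a) of the next lemma reduces Theorem \ref{main} to Theorem \ref{det}.

\begin{lemma}\label{random}
{\rm(a)} If $D\ge\log^{100k}n$, then whp $H^k_{n,p}$ is $(p,\log^{-20k}n,2)$-pseudorandom.

{\rm(b)} Let $H$ be $(p,\log^{-20k}n,K)$-pseudorandom, and keep each edge independently with a fixed probability $\beta>0$. Then whp the resulting $k$-graph is $(\beta p,\log^{-4k}n,K/\beta)$-pseudorandom.
\end{lemma}

\begin{proof}
Let $H'$ be the random $k$-graph, let $p',\lambda'$ be the claimed parameters, and put $\beta=1$ in (a). The degree bound follows from Chernoff's bound in (a) and is trivial in (b). Let $a\le b$ be the sizes of $A_1,A_2$, and note that $\lambda'^4p'n^{k-1}\to\infty$ in both cases.

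If $\sqrt{ab}\ge\beta\lambda'n/4$, then the mean of $e_{H'}(A_1,\dots,A_k)$ is $O(p'n^k)$ and differs from $p'\prod|A_i|$ by at most half of the permitted error. So \eqref{jumbled} fails with probability at most $2\exp(-c\lambda'^4p'n^k)$, and we take a union bound over the $2^{kn}$ choices of sets.

If $\sqrt{ab}<\beta\lambda'n/4$, the main term in \eqref{jumbled} is below the permitted error. It is then enough to show that $e_{H'}(A_1,A_2,V,\dots,V)\le\lambda'p'n^{k-1}\sqrt{ab}$, where $V=V(H')$. In (b) this follows from \eqref{jumbled} for $H$. In (a) it follows from the degree bound if $a\le\lambda'^3b$. Otherwise the required bound is at least four times the mean and at least $\lambda'^{5/2}Db$. It therefore fails with probability at most $\exp(-c\lambda'^{5/2}Db)\le n^{-5b}$, which suffices for a union bound over $A_1,A_2$.
\end{proof}

\subsection{The packing}
Let $G,H$ be as in Theorem \ref{det}, and put $\lambda=\log^{-20k}n$. Removing a Hamilton cycle lowers each degree by at most $2$, so repeated use of Proposition \ref{link} gives $\tau(G)=\Omega(D)$. The constant weighting $x=1/\binom k2$ has load $\frac{k-1}k\deg(v)$ at $v$. Hence (ii) and (iii) both follow from this statement:
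\begin{quote}
If a junction weighting $x$ of $G$ has all loads $(1+o(1))t$, where $t=\Theta(D)$, then $G$ has $(1-o(1))t$ edge-disjoint loose Hamilton cycles.
\end{quote}
Fix such an $x$ and a small $\beta>0$. A \emph{path partition} is a family of disjoint, possibly trivial, loose paths covering all vertices.

\begin{lemma}\label{paths}
There are a $(\beta p,\log^{-4k}n,K/\beta)$-pseudorandom spanning subgraph $H'$ of $H$ with $\delta(G\cap H')\ge(\mu+\frac34\gamma)\beta p\binom{n-1}{k-1}$, and $m=(1-\beta-o(1))t$ edge-disjoint path partitions $\cP_1,\dots,\cP_m$ of $G\setminus H'$, with the following properties. Each $\cP_i$ has $o(n)$ paths, each path has at most $\log n$ vertices, and each vertex is an end in only $o(D)$ of the $\cP_i$.
\end{lemma}

\begin{proof}
Choose $H'$ as in Lemma \ref{random}(b); the bound on $\delta(G\cap H')$ holds whp. Fix a large integer $\ell$. Constants in $O(\cdot)$ will not depend on $\ell$. Independently for each $e\in G\setminus H'$, select a pair $J$ with probability $x(e,J)$, and discard $e$ if no pair is selected. Order $J$ at random as (entry, exit), and give $e$ a uniformly random layer in $[\ell]$.

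By Chernoff's bound, whp there are numbers $a_v,b_v$ with $a_v+b_v=(1-\beta)t+o(D)$ such that the following holds for all $v$. The vertex $v$ is a non-junction of $a_v+o(D)$ edges, and in each layer it is the entry of $b_v/\ell+o(D)$ edges and the exit of $b_v/\ell+o(D)$ edges.

We build paths layer by layer. For each $j<\ell$ and each $v$, go through the paths whose last edge has layer $j$ and exit $v$. As long as at least $D/\ell^2$ edges with layer $j+1$ and entry $v$ are unused, append a uniformly random such edge that meets the path only in $v$. By \eqref{codeg} there are at least $D/(2\ell^2)$ choices. Edges that are not appended start new paths. In the end, each vertex lies in $(1-\beta)t+O(D/\ell)$ paths and is an end of $O(D/\ell)$ paths.

Let $u\ne v$. A path containing both vertices either has an edge containing both, or acquired one of them in an extension when it already contained the other. There are $O(\ell D)$ extensions of paths containing $u$ or $v$, and each is of this kind with conditional probability $O(\ell^2\lambda)$. So whp every pair lies in $o(D)$ paths.

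The Pippenger--Spencer theorem \cite{PS}, in the form given by Kahn \cite{Ka}, says that a hypergraph with edges of bounded size, degrees at most $\Delta$ and codegrees $o(\Delta)$ has chromatic index at most $(1+o(1))\Delta$. Hence our paths split into $(1-\beta)t+O(D/\ell)$ classes of disjoint paths. Add trivial paths to make each class a path partition. Each vertex is now an end in $O(D/\ell)$ classes, so all but $O(D/\sqrt\ell)$ classes have at most $n/\sqrt\ell$ paths. Keep only these classes, and let $\ell\to\infty$ sufficiently slowly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{det}]
Fix $\rho>0$, small in terms of $k,\gamma,K,\beta$. We turn the $\cP_i$ into Hamilton cycles one at a time. Let $R_i$ consist of the edges of $G\cap H'$ not used by the first $i-1$ cycles, and suppose that
\begin{equation}\label{reserve}
\delta(R_i)\ge(\mu+\gamma/2)\beta p\tbinom{n-1}{k-1}.
\end{equation}
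Dissolve each path of $\cP_i$ independently with probability $\rho$. Let $V_0$ be the set of vertices of the dissolved paths, let $\cZ$ consist of the other paths, and let $V'$ be $V_0$ together with the ends of the paths in $\cZ$.

An edge containing $v$ lies in $V_0\cup\{v\}$ with probability at least $\rho^{k-1}$. By \eqref{codeg}, one path affects at most $2\lambda D\log n$ such edges. McDiarmid's inequality shows that wop $|V_0|=(\rho+o(1))n$ and every $v$ has degree at least $(\rho^{k-1}-o(1))\deg_{R_i}(v)$ in $R_i[V_0\cup\{v\}]$. Moreover, $H'[V']$ is $(\beta p,O(\log^{-4k}n),O(1))$-pseudorandom, and $|V_0|+|\cZ|\equiv n\pmod{k-1}$. So Proposition \ref{link} applies to $R_i[V']$, with $\gamma/4$ in place of $\gamma$, and gives a loose Hamilton cycle.

This cycle uses at most two edges of $R_i$ at each vertex of $V'$, and none at other vertices. Wop each vertex lies in $V_0$ for at most $2\rho m$ values of $i$. So it loses at most $4\rho m+o(D)$ reserved edges in total, and \eqref{reserve} persists. We obtain $(1-\beta-o(1))t$ edge-disjoint cycles, and $\beta$ was arbitrary.
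\end{proof}

\section{Proof of Proposition \ref{link}}\label{sec:link}

\subsection{Outline}
Regard each path $z\in\cZ$ as a single element with ends $z^-,z^+$, and put $v^-=v^+=v$ for $v\in V_0$. Let $\bar V=V_0\cup\cZ$. For $u\in\bar V^k$, set $w(u)=1/p$ if the entries of $u$ are distinct, $u_2,\dots,u_{k-1}\in V_0$, and $\{u_1^+,u_2,\dots,u_{k-1},u_k^-\}\in G$. Otherwise set $w(u)=0$. For a multiple $r$ of $k-1$ and $v=(v_0,\dots,v_r)$, let
\[
P_w(v)=\prod_{j=0}^{r/(k-1)-1}w(v_{j(k-1)},\dots,v_{(j+1)(k-1)}).
\]
A \emph{piece} is a tuple $(v_0,\dots,v_r)$ of distinct elements for which $P_w>0$ after some reordering of $v_1,\dots,v_{r-1}$. It is enough to find a cyclic sequence of pieces, each starting where the previous one ends, whose sets $\{v_0,\dots,v_{r-1}\}$ partition $\bar V$.

In Section \ref{sec:weights} we split $\bar V$ into blocks and put weights on the pieces. Section \ref{sec:process} describes a process that passes through the blocks. In Section \ref{sec:prop} we choose its transition probabilities and show that it loses information, and in Section \ref{sec:close} we close the cycle. Throughout,
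\[
L=\lceil\log^2n\,\log\log n\rceil,\quad N=\lfloor|\bar V|/L\rfloor,\quad \eta=1/\log n,\quad \lambda_0=\log^{-5}n,\quad \eps=n^{-10}.
\]

\subsection{Blocks and weights}\label{sec:weights}
Expectations and $L^2$ norms of functions on finite sets refer to the uniform measure. The \emph{marginals} of a function $\phi$ on tuples are the functions $\phi_j(u)=\E[\phi(v)\mid v_j=u]$.

\begin{lemma}\label{sample}
Let $m$ be fixed and $|X|\le n$. Let $\psi:X^m\to[0,\infty)$ vanish on tuples with a repeated entry, and assume that $\E\psi=O(1)$ and $\E[\psi\one_{v_l=u}]\le\kappa$ for all $l,u$. Partition $X$ uniformly at random into a bounded number of classes of prescribed sizes. Let $A_1,\dots,A_m$ be specified classes, not necessarily distinct, of size at least $\rho|X|$. Then the mean of $\psi$ on $A_1\times\dots\times A_m$ differs from $\E\psi$ by more than $\eta/2$ with probability at most $n^{O(1)}\exp(-c\eta^2\rho^{2m}/\kappa)$.
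\end{lemma}

\begin{proof}
First assign the elements to classes independently, with the prescribed proportions. The sum of $\psi$ on $A_1\times\dots\times A_m$, divided by the product of the prescribed sizes, has mean $\E\psi$. Reassigning $u$ changes it by at most $\rho^{-m}\sum_l\E[\psi\one_{v_l=u}]$, and the squares of these bounds sum to $O(\rho^{-2m}\kappa)$. Apply McDiarmid's inequality, and condition on the event that the sizes are as prescribed, which has probability $n^{-O(1)}$.
\end{proof}

Partition $\bar V$ uniformly at random into blocks $W_1,\dots,W_L$ of size $N$ or $N+1$, with indices taken modulo $L$. Let $U=W_j\cup W_{j+1}$ and $U_0=U\cap V_0$. Then wop:
\begin{itemize}
\item[(U)] $|U\setminus U_0|=o(N)$, and all marginals of $w$ on $U^k$ are $O(1)$. For every $v\in U$, both $w(v,\cdot)$ and $w(\cdot,v)$ have mean at least $\mu+\gamma/2+c$ on $U_0^{k-1}$.
\end{itemize}
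The first assertion is a hypergeometric tail bound. The others follow from Lemma \ref{sample} with $m=k-1$, $\rho\ge1/L$ and $\kappa=O(\lambda)$, as the exponent there is at least $\log^{2-o(1)}n$.

Fix $U$ satisfying (U). A nonnegative function $\phi$ on tuples from $U$ is \emph{tame} if it vanishes on tuples with a repeated entry, its marginals are $O(1)$, and
\begin{equation}\label{tame}
\E[\phi(v)a(v_i)b(v_j)]=O(\E a\,\E b+\lambda_0\|a\|_2\|b\|_2)\qquad\text{for all $i\ne j$ and $a,b\ge0$.}
\end{equation}
Taking $a,b$ to be indicators of single elements gives
\begin{equation}\label{tamecodeg}
\E[\phi(v)\one_{v_i=u}\mid v_j=u']=O(\lambda_0).
\end{equation}
The function $w$ is tame on $U^k$. Indeed, the maps $v\mapsto v^\pm$ are injective, so \eqref{jumbled} gives \eqref{tame} for indicator functions, with $\lambda(n/|U|)^{k-1}\le\log^{-7}n$ in place of $\lambda_0$. Now integrate over level sets, using $\int_0^\infty\P(a>t)^{1/2}dt=O(\sqrt{\log n})\|a\|_2$.

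We use two norms:
\[
\|\phi\|_\square=\sup\Bigl|\E\,\phi(v)\prod_lc_l(v_l)\Bigr|,\qquad
\|\phi\|_\mix=\max_{i\ne j}\,\sup\Bigl|\E\,\phi(v)a(v_i)b(v_j)\prod_{l\ne i,j}c_l(v_l)\Bigr|.
\]
The suprema are over $c_l:U\to[-1,1]$ and $\|a\|_2,\|b\|_2\le1$.

The number $\mu$ enters only through the following consequence of \cite{AKLMS}.

\begin{lemma}\label{dense}
Let $\gamma>0$, and let $m\equiv1\pmod{k-1}$ be large. In an $m$-vertex $k$-graph $F$ with $\delta(F)\ge(\mu+\gamma)\binom{m-1}{k-1}$, any two distinct vertices $x,y$ are the ends of a spanning loose path.
\end{lemma}

\begin{proof}
We use \cite[Lemmas 2.1 and 2.2]{AKLMS} with $p=d=1$. For every small $\alpha>0$ they provide $\alpha'>0$ such that every large $k$-graph with minimum degree density at least $\mu+\gamma/2$, on $m'$ vertices, has these properties.
\begin{enumerate}[(a)]
\item There are a set $A$ with $|A|\le\alpha m'$ and vertices $u,v\in A$ such that $A\cup Y$ is spanned by a loose path with ends $u,v$, for every set $Y$ outside $A$ with $|Y|\le\alpha'm'$ and $(k-1)\mid|Y|$.
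\item If $|Q|\le2\alpha m'$, any two vertices outside $Q$ are the ends of a loose path that avoids $Q$ and misses at most $\alpha'm'/2$ other vertices.
\end{enumerate}
Apply (a) to $F-\{x,y\}$. Two disjoint cliques show that $\mu\ge2^{1-k}$. So each of $x$ and $u$ has more than $m/2$ neighbours with which it shares $\Omega(m^{k-2})$ edges whose other vertices avoid $A\cup\{x,y\}$. A common such neighbour gives a path $P$ with two edges from $x$ to $u$. By (b), there is a path from $v$ to $y$ which avoids $(A\cup V(P))\setminus\{v\}$ and misses at most $\alpha'm/2$ other vertices. Their number is divisible by $k-1$, so (a) absorbs them.
\end{proof}

\begin{lemma}\label{weights}
There is a multiple $r_0\ge100$ of $k-1$, depending only on $k$ and $\gamma$, with the following property. For $r\in\{r_0,r_0+k-1\}$ there are a constant $c_0>0$ and tame functions $\omega,\theta,\theta^*$ on $U^{r+1}$ such that:
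\begin{enumerate}[\rm(W1)]
\item $\omega$ is supported on pieces, all its marginals equal $1$, and $\omega\ge c\theta$;
\item $\|\theta-\theta^*\|_\mix=o(1)$, and $\theta_j(u)\ge\theta^*_j(u)-o(1)$ for all $j,u$;
\item the indicator $\chi$ of the tuples with distinct entries and $\theta^*<c_0$ has all marginals at most $\zeta:=1/(20(r+1))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $c_0=(\gamma/12)^r/r!$.

\smallskip\noindent\textbf{The function $\theta$.}
If $v$ has distinct entries, let $\theta(v)$ be the average of $P_w$ over all reorderings of $v_1,\dots,v_{r-1}$. Otherwise let $\theta(v)=0$. Integrating out the edges of the path one at a time shows that the marginals of $\theta$ are $O(1)$. For \eqref{tame}, first integrate out the edges that do not lie between positions $i$ and $j$. Then integrate out all but one of the others, starting from position $j$. Each of these replaces $b$ by a function whose mean and $L^2$ norm are larger by at most a constant factor. Apply \eqref{tame} to the last edge. Thus $\theta$ is tame.

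By \eqref{tamecodeg}, tuples with a repeated entry contribute $O(\lambda_0)$ to each marginal of $P_w$. Some reordering puts any given position $j$ at a multiple of $k-1$. Extending the path in both directions by (U) then gives $\theta_j(u)\ge c_0$ for all $j,u$.

\smallskip\noindent\textbf{The function $\theta^*$.}
On $U_0^k$ we have $0\le w\le\nu:=\one_H/p$, and $\|\nu-1\|_\square=o(1)$ by \eqref{jumbled}. We claim that some $w^*:U_0^k\to[0,1]$ has $\|w-w^*\|_\square=o(1)$. This is the dense model theorem \cite{Go,RTTV}, and we recall its proof. If the distance always exceeds a fixed $\alpha>0$, the minimax theorem gives a convex combination $\phi$ of products $\prod c_l$ with $\E w\phi>\E\phi_++\alpha$. Hence $\E(\nu-1)\phi_+>\alpha$. Every power of $\phi$ is again such a convex combination, so approximating $t\mapsto t_+$ by a polynomial on $[-1,1]$ contradicts $\|\nu-1\|_\square=o(1)$.

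Since $w$ is symmetric on $U_0^k$, we may take $w^*$ symmetric. Extend it by zero to $U^k$; by (U), we still have $\|w-w^*\|_\square=o(1)$. Define $\theta^\circ$ from $w^*$ as $\theta$ was defined from $w$. Then $\|\theta-\theta^\circ\|_\square=o(1)$. To see this, replace $w$ by $w^*$ one edge at a time; the other edges integrate to bounded functions of the two junctions of that edge.

Functions that are close in $\|\cdot\|_\square$ have marginals that are close in $L^1$. So there is a set $X\supset U\setminus U_0$ of size $o(N)$ outside which $\theta_j=\theta_j^\circ+o(1)$ for all $j$, and the marginals of $w^*$ are at least $\mu+\gamma/3$. Let $G^*$ consist of the $k$-sets on which $w^*\ge\gamma/12$. Elements outside $X$ have degree density at least $\mu+\gamma/4-o(1)$ in $G^*$.

Fix $j$ and $u\notin X$, and take a random tuple $v$ with $v_j=u$. Apply McDiarmid's inequality to the degree of each $v_l$ within the tuple, conditioned on $v_l$. For large $r$, with probability at least $1-(r+1)e^{-c'r}-o(1)$, where $c'=c'(k,\gamma)>0$, the entries are distinct and span a subgraph of $G^*$ with minimum degree at least $(\mu+\gamma/8)\binom r{k-1}$. In that case $\theta^\circ(v)\ge c_0$ by Lemma \ref{dense}. Choose $r_0$ so large that the failure probability is below $\zeta$.

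Let $\theta^*=c_0$ on tuples with distinct entries that meet $X$, and $\theta^*=\theta^\circ$ elsewhere. Then $\theta^*$ is bounded, and hence tame. Property (W3) and the second part of (W2) hold, and $\|\theta-\theta^*\|_\square=o(1)$. For the mixed norm, split each of $a,b$ into its part on the set where its absolute value is at most $M$, and the rest. The rest has $L^1$ norm at most $1/M$, so \eqref{tame} gives
\[
\|\theta-\theta^*\|_\mix\le M^2\|\theta-\theta^*\|_\square+O(1/M+\lambda_0).
\]
Letting $M\to\infty$ slowly proves (W2).

\smallskip\noindent\textbf{The function $\omega$.}
We seek $\omega$ with all marginals $1$ and $c_1\theta\le\omega\le C_1\theta$, for suitable positive constants. By the separating hyperplane theorem, it is enough to show that
\begin{equation}\label{dual}
\E Y\le C_1\E\theta Y_+-c_1\E\theta Y_-\qquad\text{whenever }Y(v)=\textstyle\sum_jy_j(v_j).
\end{equation}
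We may assume that the $y_j$ have equal means and that $\sum_j\E|y_j|=1$. Then $\E\theta Y_-=O(1)$, and we fix $c_1$ so that always $c_1\E\theta Y_-\le\zeta$. Thus \eqref{dual} holds if $\E Y\le-\zeta$. Otherwise $\E y_j\ge-\alpha$, where $\alpha=\zeta/(r+1)$, and it suffices to prove that $\E\theta Y_+\ge c$. Let $M$ be a large constant.

Suppose first that $a:=(y_i-M)_+$ has mean at least $\alpha$ for some $i$. With $b_l=(-y_l-M/r)_+$, we have
\[
Y_+\ge a(v_i)-\sum_{l\ne i}\min\{a(v_i),b_l(v_l)\}.
\]
The first term has $\theta$-weighted mean at least $c_0\alpha$. Since $\P(a>0)\le1/M$, applying \eqref{tame} to $\one_{a>t},\one_{b_l>t}$ and integrating over $t$ bounds the weighted mean of each minimum by $O(1/M+\lambda_0)$. So $\E\theta Y_+\ge c_0\alpha/2$.

Now suppose that there is no such $i$. Truncate each $y_j$ to the interval $[-rM,M]$, obtaining $\tilde y_j$ and $\tilde Y$. Then $\tilde Y_+\le Y_+$ and $\E\tilde y_j\ge-2\alpha$. Some $i$ has $\E|y_i|\ge1/(r+1)$, and so $\E(\tilde y_i)_+\ge10\zeta-2\alpha$. Jensen's inequality in the other coordinates gives $\E\tilde Y_+\ge8\zeta$. Also $\E\chi\tilde Y_+\le\zeta$ by (W3), and therefore $\E\theta^*\tilde Y_+\ge6c_0\zeta$. Finally, $\tilde Y_+$ can be uniformly approximated by a fixed polynomial in the bounded variables $\tilde y_j(v_j)$. Hence $\E\theta\tilde Y_+=\E\theta^*\tilde Y_++o(1)\ge5c_0\zeta$.
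\end{proof}

\subsection{The process}\label{sec:process}
Let $s=\lfloor N/(200r_0)\rfloor$. The process has $L$ rounds. Round $j$ takes place in $U=W\cup W'$, where $W=W_j$ and $W'=W_{j+1}$. It uses the weights of Lemma \ref{weights}, chosen as a function of the set $U$ and of $r=r_j$. Here $r_j=r_0$ for $j<L$ and $r_L=r_0+k-1$. Note that $rs\le N/100$.

A \emph{state} $\sigma=(S,x_1,\dots,x_s)$ consists of distinct labelled \emph{tips} $x_i\in U$ and a set $S$ of \emph{used} elements, disjoint from the tips. The other elements of $U$ are \emph{free}. The \emph{type} of $\sigma$ records $|S\cap W|$, $|S\cap W'|$ and the block of each tip.

A \emph{step} $(\sigma,i,v)$ consists of a state, a label $i$, and a tuple $v$ with $v_0=x_i$ whose entries $v_1,\dots,v_r$ are distinct and free. It leads to the state $\sigma'$ in which $v_0,\dots,v_{r-1}$ have become used and the $i$th tip is $v_r$. The step is \emph{legal} if $\omega(v)>0$. Reversing time, reversing tuples, and exchanging ``used'' with ``free'' takes steps to steps. Properties (W1)--(W3) also hold for the reversed weights, with reversed pieces.

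A \emph{rule} consists of a type, a set $I$ of labels, and blocks $B_0,\dots,B_r\in\{W,W'\}$. We require that either $|I|=1$, or $I=[s]$ and $B_0=B_r$ contains all tips. The rule defines a probability space in which $(\sigma,i,v)$ is uniform, subject to $\sigma$ having the given type, $i\in I$ and $v_l\in B_l$ for all $l$. This space does not involve $G$. Both $\sigma$ and $\sigma'$ are uniform among the states of their types.

Call a block \emph{balanced} for a rule if it has at least $s$ used and $s$ free elements both before and after the step. A rule is
\begin{itemize}
\item \emph{ordinary} if all $B_l$ are balanced;
\item \emph{inner} if it is ordinary, $I=[s]$, and all $B_l$ are equal;
\item \emph{opening} if $I=[s]$, all $B_l$ with $l\ne1$ are the same balanced block, and $B_1$ is the other block and has at least $s$ free elements;
\item \emph{closing} if its time reversal is opening.
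\end{itemize}

Choose integers $a_1,\dots,a_L\in[N/4,N/3]$ such that
\begin{equation}\label{div}
r_j\text{ divides }|W_j|-a_j+a_{j+1}\quad\text{for all }j.
\end{equation}
To do so, choose $a_1,\dots,a_{L-1}$ in turn. The two congruences for $a_L$ are compatible, because $\gcd(r_0,r_L)=k-1$ divides $|\bar V|$. Let $\cX_j$ be the set of configurations of $s$ labelled tips and $a_j$ used elements in $W_j$. Round $j$ starts from a member of $\cX_j$, with $W'$ entirely free, and has six stages.

\smallskip
\noindent\textbf{Stage 1 (mixing).} Make $s$ inner steps in $W$.

\noindent\textbf{Stage 2 (opening $W'$).} Repeat $s$ times: make an inner step in $W$, and then an opening step with $B_1=W'$.

\noindent\textbf{Stage 3 (moving the tips).} Move each tip by one ordinary step with $B_0=\dots=B_{r-1}=W$ and $B_r=W'$.

\noindent\textbf{Stage 4 (filling $W$).} Move the first tip by ordinary steps with $B_0=B_r=W'$ and $B_1=\dots=B_{r-1}=W$, until $W$ has exactly $s$ free elements. In the last step some of $B_1,\dots,B_{r-1}$ may be $W'$ instead.

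\noindent\textbf{Stage 5 (closing $W$).} Repeat $s$ times: make a closing step that uses one element of $W$, and then an inner step in $W'$.

\noindent\textbf{Stage 6 (adjusting $W'$).} Make inner steps in $W'$ until it has $a_{j+1}$ used elements.
\smallskip

Stages 1--3 use at most $4rs\le N/25$ elements of $W$. The block $W'$ has $s$ used elements after Stage 2, and at most $s+N/50+2rs<N/4$ after Stage 5. Hence the required blocks are balanced throughout. Each step uses exactly $r$ elements, so Stage 6 is possible by \eqref{div}. The round ends with $W$ entirely used and with a member of $\cX_{j+1}$ in $W'$.

So far we have specified only the types. The transition probabilities will come from Lemma \ref{coupling}, with each pair of steps in Stages 2 and 5 treated as one transition.

\subsection{Properties of the process}\label{sec:prop}
For an ordinary rule and $0\le j\le r$, put $S_j=S\cup\{v_l:l<j\}$. For an opening rule we omit the index $1$ everywhere: we consider only $j\ne1$, and put $S_j=S\cup\{v_l:l<j,\ l\ne1\}$. For an opening rule we also let $\sigma''$ be the state $\sigma'$ with $v_1$ made free again.

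Let $\cG_j$ be generated by $i$, the other $s-1$ tips, $S_j$ and $v_j$. Let $\cF_j$ be generated by these together with the $v_l$ for $l>j$. The $\cF_j$ decrease with $j$.

\begin{lemma}\label{typical}
The blocks can be chosen so that {\rm(U)} and the following hold in every round, for both the weights and the reversed weights. For every ordinary or opening rule, every $j$ and every $\phi\in\{\omega,\theta,\theta^*,\chi\}$, the variable $\E[\phi(v)\mid\cG_j]$ is always $O(1)$, and it is within $\eta$ of $\phi_j(v_j)$ with probability at least $1-\eps$. For an opening rule, $\E[\omega(v)\mid\sigma'',v_1]$ is likewise always $O(1)$, and within $\eta$ of $1$ with probability at least $1-\eps$.
\end{lemma}

\begin{proof}
Given $\cG_j$, the other entries of $v$ are uniform subject to being distinct and lying in prescribed sets of size at least $s$. Each of these sets is the part of a block inside $S_j$, or the part outside $S_j$, $v_j$ and the other tips. Given $\sigma''$ and $v_1$, the entry $v_r$ is uniform among the $s$ tips of $\sigma''$, and the remaining entries are uniform distinct used elements of $B_0$. Since the marginals of $\phi$ are bounded, all these conditional means are $O(1)$.

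Condition on $U$. This fixes the weights, and the split $U=W\cup W'$ is uniformly random. Over the choice of both the split and the step, given the fixed entry of $v$, the sets above are classes of a uniformly random partition with prescribed sizes. By \eqref{tamecodeg} and Lemma \ref{sample}, with $\rho$ constant and $\kappa=O(\lambda_0)$, the required estimates hold wop. Up to relabelling the tips there are $n^{O(1)}$ rules. Markov's inequality and a union bound complete the proof.
\end{proof}

Fix such blocks. From now on $\E$ refers to the probability space of a rule, and we write $\omega$ for $\omega(v)$. The next lemma compares this space with the sparse one obtained by weighting with $\omega$. Apart from the negligible $O(\eps)$, its errors are relative to the size of $Z$.

\begin{lemma}\label{compare}
Let $f,g$ be functions from states to the unit ball of a Euclidean space of any dimension. Put $Z=f(\sigma)-g(\sigma')$ for an ordinary rule, and $Z=f(\sigma)-g(\sigma'')$ for an opening rule.
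\begin{enumerate}[\rm(a)]
\item If $f,g$ are real, then $|\E(\omega-1)Z|\le O(\eta)\E|Z|+O(\eps)$ and $\E\omega|Z|=O(\E|Z|)$.
\item If the rule is ordinary, then $\E\omega\|Z\|^2\ge c\,\E\|Z\|^2-O(\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi_r=\E[Z\mid\cF_r]$. For $j<r$ let $\xi_j=\E[Z\mid\cF_j]-\E[Z\mid\cF_{j'}]$, where $j'$ is the next index. Then
\[
Z=\sum_j\xi_j,\qquad\sum_j\E\|\xi_j\|^2=\E\|Z\|^2,\qquad\E\|\xi_j\|\le2\E\|Z\|,\qquad\|\xi_j\|\le4.
\]
For $j>0$, the variable $\E[f(\sigma)\mid\cF_j]$ depends only on $i$, the other tips and $S_j$. Also $S_{j'}=S_j\cup\{v_j\}$, the state $\sigma$ is $\cG_0$-measurable, and the argument of $g$ is $\cG_r$-measurable. It follows that each $\xi_j$ is $\cG_j$-measurable. Part (a) now follows by applying Lemma \ref{typical} to each $\xi_j$.

For (b), put $\Delta=\theta-\theta^*$. We claim that for $j<l$,
\begin{equation}\label{cross}
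|\E\,\Delta(v)\langle\xi_j,\xi_l\rangle|=O(\|\Delta\|_\mix)\bigl(\E\|\xi_j\|^2\,\E\|\xi_l\|^2\bigr)^{1/2}.
\end{equation}
By the Cauchy--Schwarz inequality, we may assume that $f,g$ are real, and we may condition on $i$ and the other tips. Let $\Omega$ be the set of possible pairs $(S,v)$, and $\Omega_j$ the set of possible pairs $(S_j,v_j)$. Both are uniformly distributed, and $|\Omega|\ge c|U|^r|\Omega_j|$ because the rule is ordinary.

Work in the space of complex functions of a set $R\subset U$, with the counting inner product. This is a tensor product with one factor $\mathbb C^2$ for each element of $U$. For $u\in U$, define
\[
\alpha_u(R)=\xi_j(R\setminus\{u\},u)\one_{u\in R},\qquad\beta_u(R)=\xi_l(R,u),
\]
where $\xi_j,\xi_l$ are taken to be zero outside $\Omega_j,\Omega_l$. For $m\ne j,l$ define operators by
\[
(O^m_u\psi)(R)=\begin{cases}\one_{u\in R}\,\psi(R)&m<j,\\ \one_{u\notin R}\,\psi(R\cup\{u\})&j<m<l,\\ \one_{u\notin R}\,\psi(R)&m>l.\end{cases}
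\]
Summing over $R=S_{j+1}$ gives
\begin{equation}\label{op}
\sum_\Omega\Delta(v)\xi_j\xi_l=\sum_v\Delta(v)\Bigl\langle\alpha_{v_j},\prod_{m\ne j,l}O^m_{v_m}\,\beta_{v_l}\Bigr\rangle,
\end{equation}
where $v$ has distinct entries and each $v_m$ lies in $B_m$ and is not one of the other tips.

Colour $U$ at random with the colours $0,\dots,r$. A given tuple with distinct entries has each $v_m$ coloured $m$ with probability $(r+1)^{-r-1}$. So, at the cost of a constant factor, it suffices to bound the right side of \eqref{op} when the $v_m$ range over pairwise disjoint sets $C_m$.

The operator $O^m_u$ applies a $2\times2$ matrix unit, depending only on $m$, to the factor $u$. A matrix unit is a linear combination, with coefficients of modulus $1/2$, of two Hermitian involutions (Pauli matrices or the identity). Expand the product accordingly. In each term, the involutions belonging to the pairs $(m,u)$ with $u\in C_m$ act on different factors. They therefore have a common orthonormal eigenbasis. On a basis vector $e$ they act by signs $c^e_m(u)$, so the contribution of $e$ is
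\[
\sum_{v\in C_0\times\dots\times C_r}\Delta(v)\,\overline{\alpha_{v_j}(e)}\,\beta_{v_l}(e)\prod_{m\ne j,l}c^e_m(v_m)
=O(|U|^r\|\Delta\|_\mix)\Bigl(\sum_u|\alpha_u(e)|^2\sum_u|\beta_u(e)|^2\Bigr)^{1/2}.
\]
Sum over $e$ using the Cauchy--Schwarz inequality. Since $\sum_u\|\alpha_u\|^2=|\Omega_j|\E\xi_j^2$ and $\sum_u\|\beta_u\|^2=|\Omega_l|\E\xi_l^2$, dividing by $|\Omega|$ proves \eqref{cross}.

For the diagonal terms, (W2) and Lemma \ref{typical} give $\E\Delta\|\xi_j\|^2\ge-o(1)\E\|\xi_j\|^2-O(\eps)$. Together with \eqref{cross}, this yields
\[
\E\theta\|Z\|^2\ge\E\theta^*\|Z\|^2-o(1)\E\|Z\|^2-O(\eps).
\]
Finally, $\theta^*\ge c_0(1-\chi)$ on our space, and by (W3) and Lemma \ref{typical},
\[
\E\chi\|Z\|^2\le(r+1)\sum_j\E\chi\|\xi_j\|^2\le\tfrac1{10}\E\|Z\|^2+O(\eps).
\]
As $\omega\ge c\theta$, part (b) follows.
\end{proof}

For a function $f$ on the states of a type with all tips in one block $B$, let
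\[
\cE(f)=\E\|f(\sigma)-f(\pi\sigma)\|^2,
\]
where $\sigma$ is uniform and $\pi$ is an independent uniform transposition of $B$.

\begin{lemma}\label{swap}
{\rm(a)} For an inner rule, $\cE(f)+\cE(g)=O(\E\|f(\sigma)-g(\sigma')\|^2)$.

{\rm(b)} For an opening rule and real $f$, the function $h(\sigma'')=\E[f(\sigma)\mid\sigma'']$ satisfies $\E(f(\sigma)-h(\sigma''))^2=O(\cE(f))$.
\end{lemma}

\begin{proof}
The transpositions that change a state are of four kinds: tip--free, tip--used, free--used and tip--tip.

(a) Choose $a$ uniformly from $S\cap B$, and let $\pi$ be one of $(v_0\,v_1)$, $(v_0\,a)$ and $(v_1\,a)$. Applying $\pi$ to $(\sigma,v,a)$ preserves the distribution and does not change $\sigma'$. By the triangle inequality, $\E\|f(\sigma)-f(\pi\sigma)\|^2\le4\E\|f(\sigma)-g(\sigma')\|^2$. This deals with the first three kinds. Two tips can be exchanged by three tip--used transpositions via $a$, each of which is uniformly distributed together with the state it acts on. This bounds $\cE(f)$, and time reversal bounds $\cE(g)$.

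(b) The left side is $\frac12\E(f(\sigma)-f(\tilde\sigma))^2$, where $\sigma,\tilde\sigma$ are conditionally independent given $\sigma''$. These states differ on at most $2r$ elements, all in $B$. Join them by a uniformly random shortest sequence of transpositions of $B$; its length is at most $2r$. Each pair (state, transposition) along the way has a distribution invariant under permutations of the labels and of each block. It is therefore uniform given its kind. Each kind has probability $\Omega(1)$ in the definition of $\cE$, so the triangle inequality completes the proof.
\end{proof}

We can now define the transitions. We use the following form of the max-flow min-cut theorem. Let $a,b$ be measures of equal total mass on finite sets, and let $\Gamma$ be a relation between the sets. If $a(\cA)\le b(\Gamma(\cA))+t$ for all $\cA$, then some measure with marginals $a,b$ has mass at most $t$ outside $\Gamma$.

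\begin{lemma}\label{coupling}
{\rm(a)} For every ordinary rule there is a coupling $Q$ of the uniform distributions on its initial and final types, under which the two states are joined by a legal step with probability $1-O(\eps)$. Moreover, $\E_QF\ge c\,\E\,\omega F(\sigma,\sigma')$ for all $F\ge0$.

{\rm(b)} For an inner rule followed by an opening rule, or a closing rule followed by an inner rule, there is a coupling of the uniform distributions on the first and last types, under which the two states are joined by two legal steps with probability $1-O(\eps)$.
\end{lemma}

\begin{proof}
Let $\Gamma(\cA)$ be the set of states reachable from $\cA$ by a legal step that obeys the rule at hand. Write $\P(\cA)$ for the density of $\cA$ in its type. For an ordinary rule, let $Z=\one_\cA(\sigma)-\one_{\Gamma(\cA)}(\sigma')$. Then $|Z|=Z^2$, and $Z=-Z^2$ whenever $\omega>0$. For $0\le\kappa\le1/2$, Lemma \ref{compare} gives
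\begin{equation}\label{hall}
\E Z-\kappa\E\omega Z\le-(1-\kappa)\E\omega Z^2+O(\eta)\E Z^2+O(\eps)\le-c\,\E Z^2+O(\eps).
\end{equation}

(a) Let $Q_0$ be the distribution of $(\sigma,\sigma')$ weighted by $\kappa\omega$. By Lemma \ref{typical}, for a small constant $\kappa>0$ both marginals of $Q_0$ are dominated by the uniform distributions. Let $a,b$ be the two differences. Then $a(\cA)-b(\Gamma(\cA))$ is the left side of \eqref{hall}, so it is at most $O(\eps)$. Add to $Q_0$ the measure given by the max-flow min-cut theorem.

(b) By time reversal it suffices to treat the first case. Let $\cA'$ be the set reached from $\cA$ by the inner step, and put $f=\one_{\cA'}$. By \eqref{hall} with $\kappa=0$ and Lemma \ref{swap}(a),
\begin{equation}\label{gain}
\P(\cA')\ge\P(\cA)+c\,\cE(f)-O(\eps).
\end{equation}
Now pass to the space of the opening rule. Let $g=\one_{\Gamma(\cA')}$, let $h$ be as in Lemma \ref{swap}(b), and put
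\[
Z=f(\sigma)-h(\sigma''),\qquad d=\E[\omega\mid\sigma'',v_1],\qquad m=\E[\omega Z\mid\sigma'',v_1].
\]
We have $\omega g(\sigma')\ge\omega f(\sigma)$, and $\sigma'$ is determined by $(\sigma'',v_1)$. Hence $(g(\sigma')-h(\sigma''))d\ge m$. If $|d-1|\le\eta$, this gives $g(\sigma')-h(\sigma'')\ge m-2\eta|m|$. The opposite case has probability at most $\eps$, and all these quantities are bounded. Since $\E Z=0$, Lemma \ref{compare}(a) yields
\[
\P(\Gamma(\cA'))-\P(\cA')\ge\E\omega Z-2\eta\E\omega|Z|-O(\eps)\ge-O(\eta)\E|Z|-O(\eps).
\]
As $f$ is an indicator function, $\E|Z|=2\E Z^2=O(\cE(f))$. Because $\eta=o(1)$, the gain in \eqref{gain} pays for this loss. Thus $\P(\Gamma(\cA'))\ge\P(\cA)-O(\eps)$ for every $\cA$, and the max-flow min-cut theorem applies.
\end{proof}

These couplings make the process a Markov chain. If it starts from a uniform state, then its state is exactly uniform at all times, and it uses only legal steps with probability $1-O(n\eps)$.

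It remains to show that the chain forgets. We use the logarithmic Sobolev inequality for random transpositions \cite{DSC,LY}. For a real function $F$ of a uniform permutation $\varrho$ of $m$ points and an independent uniform transposition $\pi$, it states that
\begin{equation}\label{lsi}
\E\Bigl[F^2\log\frac{F^2}{\E F^2}\Bigr]\le Cm\log m\cdot\E(F(\varrho)-F(\pi\varrho))^2,
\end{equation}
where $C$ is an absolute constant. We write $I(\cdot\,;\cdot)$ for mutual information.

\begin{lemma}\label{info}
Run the chain from a uniform state $A$ at the start of some round. If $\sigma\to\sigma'$ is a transition in Stage 1 of this or a later round, then
\[
I(A;\sigma')\le\Bigl(1-\frac c{N\log N}\Bigr)I(A;\sigma)+O(\eps).
\]
\end{lemma}

\begin{proof}
Define unit vectors $f(\sigma)=(\P(A=a\mid\sigma)^{1/2})_a$ and $g(\sigma')=(\P(A=a\mid\sigma')^{1/2})_a$. By the Markov property, $I(A;\sigma)-I(A;\sigma')$ is the $Q$-average of the relative entropy of $\P(A=\cdot\mid\sigma)$ with respect to $\P(A=\cdot\mid\sigma')$. Relative entropy is at least $\|f(\sigma)-g(\sigma')\|^2$. So Lemmas \ref{coupling}(a), \ref{compare}(b) and \ref{swap}(a) give
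\[
I(A;\sigma)-I(A;\sigma')\ge c\,\E\omega\|f(\sigma)-g(\sigma')\|^2\ge c\,\cE(f)-O(\eps).
\]
In Stage 1 the block $W'$ is entirely free, so the permutations of $W$ act transitively on the states of each type. Apply \eqref{lsi} to each coordinate of $f$ and sum. As $\sigma$ is uniform, the left sides add up to $I(A;\sigma)$. Hence $I(A;\sigma)=O(N\log N)\cE(f)$, and the lemma follows.
\end{proof}

\subsection{Closing the cycle}\label{sec:close}
Let $q=\lceil L/2\rceil$. Run rounds $1,\dots,q-1$ from a uniform $A\in\cX_1$, ending at $A'\in\cX_q$. Initially the mutual information is $\log|\cX_1|\le n\log n$, and no transition increases it. Each round has $s=\Omega(N)$ mixing steps, so Lemma \ref{info} gives
\[
I(A;A')\le\exp(-cL/\log n)\,n\log n+O(n\eps)=o(1).
\]
By Pinsker's inequality, $(A,A')$ is within $o(1)$ in total variation of the uniform distribution on $\cX_1\times\cX_q$. The chain uses only legal steps with probability $1-o(1)$. Consequently, all but a $o(1)$ fraction of the pairs in $\cX_1\times\cX_q$ are joined by legal steps in rounds $1,\dots,q-1$. In the same way, all but a $o(1)$ fraction of the pairs in $\cX_q\times\cX_1$ are joined by legal steps in rounds $q,\dots,L$.

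For $A=(S,x_1,\dots,x_s)\in\cX_1$, let $A^+=(S,x_2,\dots,x_s,x_1)$. This map is a bijection of $\cX_1$. So there are $A\in\cX_1$ and $A'=(S',x'_1,\dots,x'_s)\in\cX_q$ such that legal steps join $A$ to $A'$ in the first group of rounds, and $A'$ to $A^+$ in the second.

The sets $\{v_0,\dots,v_{r-1}\}$ of the steps in the two groups partition, respectively,
\[
(W_1\setminus S)\cup W_2\cup\dots\cup W_{q-1}\cup S'\qquad\text{and}\qquad(W_q\setminus S')\cup W_{q+1}\cup\dots\cup W_L\cup S.
\]
Together they partition $\bar V$. The steps with label $i$ lead from $x_i$ to $x'_i$ and then to $x_{i+1}$, with indices modulo $s$. So all the steps form a single cyclic sequence of pieces. Replacing each piece by its edges of $G$, and each element of $\cZ$ by its path, gives the required loose cycle. This proves Proposition \ref{link}, and with it Theorems \ref{main} and \ref{det}. \qed

\end{document}
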